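\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Peeling of massless fields of arbitrary spin in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fall-off of massless field strengths, in an arbitrary irreducible representation of the Lorentz algebra, along expanding null geodesics in $n\ge4$ dimensions. Without a cosmological constant, the term of order $r^{1-n/2-j}$ lies in an explicit subspace of boost order $\min\{2j-s,\,j-h,\,s\}$. For a tensor field, $s$ is the number of columns of the Young diagram and $h$ is the number of columns of height $n/2$. These subspaces are optimal. The known peeling laws of Maxwell $p$-forms and of the Weyl tensor are special cases. No series expansion or power-like ansatz is used, and when infinity has compact cuts the field needs to be restricted only at early retarded times. With a cosmological constant, a power-law fall-off is possible only for rectangular diagrams, and we find all the permitted rates.
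\end{abstract}

\section{Introduction}

In four dimensions, radiating massless fields of all spins peel off in the same way \cite{Sachs,NP,Penrose}. In a frame parallelly transported along outgoing null geodesics with tangent $\bl$ and affine parameter $r$, the components of boost weight (b.w.) $b$ of a field strength of spin $s$ behave as
\be
 O(r^{-1-s-b}) \qquad (n=4) . \label{4D}
\ee
Each further power of $1/r$ thus brings in one further boost weight. For a derivation from Cauchy data in flat space see \cite{ABJ}.

In higher dimensions this is no longer true. Godazgar and Reall \cite{GR} found that the terms of order $r^{1-n/2}$, $r^{-n/2}$ and $r^{-1-n/2}$ of the Weyl tensor of an asymptotically flat spacetime are of type N, II and G. Other boundary conditions for the Weyl tensor were analysed in \cite{OP,Amar}. For Maxwell $p$-forms on a class of Einstein backgrounds, Ortaggio \cite{Ort} obtained the two laws
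\be
 F=\frac{N}{r^{\frac n2-1}}+\frac{G}{r^{\frac n2}}+\ldots \quad \Big(p\ne\frac n2\Big), \qquad
 F=\frac{N}{r^{\frac n2-1}}+\frac{II}{r^{\frac n2}}+\ldots \quad \Big(p=\frac n2\Big) . \label{Ort}
\ee
He assumed power-like leading and subleading terms, and imposed boundary conditions along every ray. The problem for a general massless field was pointed out as open in \cite{Batista}. Asymptotic expansions of gauge potentials have since been studied for symmetric tensors of any rank \cite{CFH,BCPR} and for some mixed-symmetry tensors \cite{Manzoni}. We are not aware of a peeling theorem for their field strengths.

In this paper we prove such a theorem for every irreducible representation of the Lorentz algebra, tensorial or spinorial, on the backgrounds of \cite{Ort}. Two numbers $0\le h\le s$ are attached to the representation. For a tensor, $s$ counts the columns of the Young diagram and $h$ counts those of height $n/2$. When the cosmological constant vanishes we obtain
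\be
 \phi=\sum_{j=0}^{s+h}\frac{\phi^{(j)}}{r^{\frac n2-1+j}} , \qquad
 \text{boost order of }\phi^{(j)}\ \le\ \min\{2j-s,\ j-h,\ s\} , \label{main}
\ee
with bounded $\phi^{(j)}$. The boost order rises by two units in each of the first $s-h$ steps, and by one unit in each of the remaining $2h$ steps. The law \eqref{4D} is the case $h=s$, the two laws \eqref{Ort} are $(s,h)=(1,0)$ and $(1,1)$, and the sequence N, II, G of \cite{GR} is $(2,0)$. For $0<h<s$ the two kinds of step occur in the same field.

We in fact identify the exact subspace in which $\phi^{(j)}$ lies, which gives the optimal rate for each individual component. The hypotheses are also weaker than those of \cite{Ort}, already for $p$-forms. We make no power-like ansatz, and we prove that \eqref{main} propagates from early retarded times. In particular, if infinity has compact cuts, every smooth solution that vanishes at early retarded times satisfies \eqref{main}. With a cosmological constant, we extend the two basic fall-offs found in \cite{Ort} for 2-forms to all representations, and show that there are no others.

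Section~\ref{sec_prel} contains the assumptions and the field equations. The results without and with a cosmological constant are presented in sections~\ref{sec_0} and \ref{sec_R}. Section~\ref{sec_p} deals with boundary conditions for $p$-forms and gives examples. All proofs are in appendices~\ref{app_alg}--\ref{app_R}.

\section{Preliminaries}
\label{sec_prel}

\subsection{Assumptions and notation}

Let $n\ge4$ and $d=n-2$. We use the notation of \cite{Ort,OPP}. The frame $\bm_0=\bl$, $\bm_1=\bn$, $\bm_i$ ($i=2,\ldots,n-1$) has non-zero products $g_{01}=1$, $g_{ij}=\delta_{ij}$, and is parallelly transported along $\bl=\pa_r$. The rays are labelled by $n-1$ coordinates $x^A$, and $r>r_0$. The derivatives along $\bn$ and $\bm_i$ are
\be
 \Delta=U\pa_r+X^A\pa_A , \qquad \delta_i=\omega_i\pa_r+\xi_i^A\pa_A ,
\ee
and we put $\theta=r\pa_r$. The Ricci rotation coefficients are the frame components $L_{ab}=\ell_{a;b}$, $N_{ab}=n_{a;b}$ and $M^i_{ab}=(m_i)_{a;b}$. The optical matrix is $\rho_{ij}=L_{ij}$.

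All fields are smooth. By $f=O(r^\mu)$ we mean that $f$ and each of its derivatives of any order with respect to $\theta$ and $\pa_A$ are bounded by a multiple of $r^\mu$ as $r\to\infty$, locally uniformly in $x^A$. On a hypersurface, only tangential derivatives are included. We call $f$ \emph{tempered} if $f=O(r^\mu)$ for some $\mu$, however large.

\subsection{Asymptotic behaviour of the frame and of the connection}

We always assume
\be
 \sigma_{ij}\equiv\rho_{ij}-\frac{\delta_{ij}}r=O(r^{-2}) , \qquad L_{1i},\,L_{i1},\,M^i_{jk},\,\xi^A_i=O(r^{-1}) , \qquad \omega_i,\,M^i_{j1},\,X^A=O(1) . \label{H}
\ee
In addition, for some $0<\epsilon\le1$, one of the following holds.

\paragraph{Case $R=0$.}
\be
 N_{ij}=O(r^{-1}) , \quad L_{11},\,N_{i1}=O(1) , \quad U=O(r) , \quad X^A\pa_A=-\pa_u+O(r^{-\epsilon}) . \label{H0}
\ee
Here the rays are labelled by a retarded time $u\in[0,T)$ and a point of a $d$-manifold $S$. Locally, the last condition just straightens the limit of $X^A\pa_A$, supposed non-zero. When $S$ is compact, $\bl$ and $\bn$ are taken to be global, while the $\bm_i$ may be defined on patches related by $r$-independent rotations.

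\paragraph{Case $R\ne0$.} For a constant $c\neq0$,
\be
 N_{ij}=cr\delta_{ij}+O(r^{1-\epsilon}) , \quad L_{11}=-2cr+O(r^{1-\epsilon}) , \quad N_{i1}=O(r) , \quad U=cr^2+O(r^{2-\epsilon}) . \label{HR}
\ee

These are the fall-offs derived for Einstein spacetimes in \cite{OP} and used in section~2.2 of \cite{Ort}, where $c=-R/[2n(n-1)]$. We only require that the remainders be smaller by some power of $r$ and can be differentiated. The congruence may twist and shear. The Einstein equations play no further role, so the results also cover back-reacting fields whenever the metric obeys these bounds.

\subsection{Field equations}

The Lorentz generators act on vectors by $\Sigma_{ab}v=\bm_a\,g(\bm_b,v)-\bm_b\,g(\bm_a,v)$. Put
\be
 B=\Sigma_{10} , \qquad P_i=\Sigma_{i1} , \qquad K_i=\Sigma_{i0} , \qquad P^2=P_iP_i .
\ee
Then $[B,P_i]=P_i$, $[B,K_i]=-K_i$, $[P_i,P_j]=0=[K_i,K_j]$ and
\be
 [K_i,P_j]=\delta_{ij}B-\Sigma_{ij} . \label{KP}
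\ee
The eigenvalue of $B$ is the b.w. For example, $F_{1i}$ multiplies $\bl\wedge\bm_i$, on which $B=-1$.

Let $V$ be a non-trivial irreducible finite-dimensional complex representation, with highest weight $\lambda=(\lambda_1,\ldots,\lambda_\nu)$, $\nu=\lfloor n/2\rfloor$. Define
\be
 s=\lambda_1 , \qquad h=|\lambda_\nu| \quad (n\text{ even}) , \qquad h=s-\lfloor s\rfloor \quad (n\text{ odd}) .
\ee
Then $V$ is the component of highest weight in
\be
 \Lambda^{p_1}\otimes\cdots\otimes\Lambda^{p_{s-h}}\otimes\mathbb S^{\otimes2h} , \qquad 1\le p_t<\frac n2 , \label{cartan}
\ee
where $\Lambda^p$ denotes $p$-forms and $\mathbb S$ is an irreducible spinor representation. We write $V=V_0\oplus\cdots\oplus V_{2s}$, where the \emph{level} $V_k$ has b.w.\ $k-s$. The part of a field $\phi$ in $V_k$ is $\phi_k$. Real fields are complexified and split into irreducible parts.

The field strength $\phi$ takes values in $V$ and obeys
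\be
 \Sigma_a{}^b\nabla_b\phi+s\nabla_a\phi=0 . \label{field}
\ee
This is the universal massless equation of \cite{SZ,Siegel}, a Lorentzian form of the Stein--Weiss system \cite{SW}. On forms, $\Sigma_{ab}+g_{ab}=\varepsilon_a\iota_b+\iota_a\varepsilon_b$, where $\varepsilon$ and $\iota$ are the exterior and interior products. So \eqref{field} is equivalent to $\dd F=0=\dd{*F}$. On spinors, $\Sigma_{ab}+\frac12g_{ab}=\frac12\gamma_a\gamma_b$, and \eqref{field} is the Dirac equation.

Summing these identities over columns and spinor indices shows that \eqref{field} holds for any field that is closed and co-closed in each column and obeys the Dirac equation in each spinor index. This covers the on-shell curvatures of massless gauge fields in flat space, and the Weyl tensor of any Einstein metric. For $s>1$, curvature imposes integrability conditions on \eqref{field}. Our estimates apply to whichever solutions a given background admits.

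In the frame, $\nabla_0=\pa_r$ and
\be
 \nabla_a=\bm_a+L_{ia}P_i+N_{ia}K_i-L_{1a}B+\tfrac12M^l_{ka}\Sigma_{kl} . \label{nabla}
\ee
The components $a=0,1$ of \eqref{field} read
\be
 (s-B)\nabla_0\phi=K_j\nabla_j\phi , \qquad (s+B)\nabla_1\phi=P_j\nabla_j\phi . \label{E01}
\ee

\subsection{The peeling flag}

Peeling is governed by the increasing sequence of subspaces
\be
 W_j=\mathrm{span}\big\{(P^2)^aP_{i_1}\cdots P_{i_b}v\ :\ v\in V_0,\ a+b\le j\big\} , \label{flag}
\ee
with $W_j=0$ for $j<0$. Note that $P^2$ raises the b.w.\ by two but counts as a single step.

\begin{lemma}\label{lem_alg}
(i) Each $W_j$ is invariant under $B$, $\Sigma_{ik}$ and $K_i$. It therefore depends only on the direction of $\bl$.

(ii) $(P^2)^a$ is injective on $V_0$ for $a\le s-h$, and vanishes for $a>s-h$.

(iii) The largest b.w.\ present in $W_j$ is $b_j=\min\{2j-s,\,j-h,\,s\}$, and $W_j=V$ if and only if $j\ge s+h$.
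\end{lemma}

\section{Asymptotic behaviour for $R=0$}
\label{sec_0}

\subsection{Peeling}

For a real number $\alpha\ne1-\frac n2$, consider the behaviour
\be
 \phi=\sum_{j=0}^{s+h}\frac{\phi^{(j)}}{r^{\frac n2-1+j}}+O(r^\alpha) , \qquad \phi^{(j)}\in W_j , \quad \phi^{(j)}=O(1) . \label{peel}
\ee
The remainder allows for slowly decaying or growing fields. If $\alpha\le1-\frac n2-s-h$ it can be absorbed in the last term, and we then say that $\phi$ \emph{peels}.

\begin{theorem}\label{th_peel}
Assume \eqref{H} and \eqref{H0}. Let $\phi$ solve \eqref{field} and satisfy \eqref{peel} on the hypersurface $u=0$. Suppose that either

(A) $\phi$ is tempered, or

(B) $S$ is compact and $\phi$ is tempered in some slab $0\le u<u_0$.

\noindent Then \eqref{peel} holds for $0\le u<T$. If $\alpha<1-\frac n2$, the radiation field $\phi^{(0)}$ can be taken to be independent of $r$.
\end{theorem}

In particular, when $S$ is compact, \emph{every smooth solution that vanishes in an initial slab peels}. Nothing is assumed about its later size or about its derivatives. Condition (A) holds automatically for the Weyl tensor of a Ricci-flat metric obeying \eqref{H} and \eqref{H0}, since the curvature is a polynomial in the coefficients appearing there and their derivatives.

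By Lemma~\ref{lem_alg}, a peeling field satisfies \eqref{main}. Equivalently, its components of b.w.\ $b$ are
\be
 O\big(r^{1-\frac n2-j}\big) , \qquad j=\max\Big\{\Big\lceil\frac{s+b}2\Big\rceil,\ b+h\Big\} .
\ee
The $\phi^{(j)}$ with $j\ge1$ may depend on $r$, because neither the metric nor the data are assumed to have an expansion. If $\phi$ does have an expansion in powers of $r$, all terms decaying more slowly than $r^{-n/2-j}$ lie in $W_j$.

\subsection{Optimality}

\begin{theorem}\label{th_sharp}
(a) Let $\vartheta$ be a linear functional on $V$ that vanishes on $W_{j-1}$ but not on $W_j$. Then $\vartheta(\phi)=O(r^{1-n/2-j})$ for every peeling field. In Minkowski space there is a peeling solution for which $r^{n/2-1+j}\vartheta(\phi)$ has a non-zero limit along a given ray.

(b) Assume \eqref{H} and \eqref{H0}, let $\phi$ be a peeling solution, and let $a$ be an integer with $1\le a\le s-h$. If $r^{n/2-1+a}\phi_{2a}\to0$ along each ray of an open set of rays, then $\phi^{(0)}=0$ on that set.
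\end{theorem}

Part (a) shows that none of the $W_j$ can be replaced by a smaller subspace. Part (b) shows that, on every admissible background, radiation forces all the double steps in \eqref{main} to occur. Hence a radiating, peeling field cannot be aligned with $\bl$ if $h=0$, and cannot be of type N along $\bl$ unless $h=s$. This extends the obstructions found in \cite{Ort} for $p$-forms and in \cite{GR} for the Weyl tensor.

\section{Asymptotic behaviour for $R\neq0$}
\label{sec_R}

Let $\boldsymbol e=\bn+c\bl$, regarded as a fixed vector in the frame. It is not null. Under its complexified stabilizer $\so(n-1)$, $V$ splits into inequivalent irreducible pieces, which we label by their highest weights. We write $(s^p)$ for the weight with $p$ entries equal to $s$, followed by zeros.

\begin{theorem}\label{th_R}
Assume \eqref{H} and \eqref{HR}, and let $\phi$ be a tempered solution of \eqref{field}. Then either $\phi=O(r^{-\mu})$ for every $\mu$, or $\lambda=(s^p)$ for some $p$ (up to the sign of the last entry if $p=\frac n2$) and
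\be
 \phi_k=r^{s-k-\kappa}\big(\chi_k+O(r^{-\epsilon'})\big) , \qquad k=0,\ldots,2s . \label{peelR}
\ee
Here $\epsilon'>0$, $\chi\not\equiv0$ is independent of $r$, and one of the following holds.

(i) $p<\frac n2$, $\kappa=p$, and $\chi$ lies in the piece $(s^p)$. If $n=2p+1$, it lies in the sum of the two pieces $(s^{p-1},\pm s)$.

(ii) $p<\frac n2$, $s$ is an integer, $\kappa=n-p+s-1$, and $\chi$ lies in the piece $(s^{p-1})$.

(iii) $p=\frac n2$, $\kappa=\frac n2+s-1$, and $\chi$ is unrestricted.

\noindent Each case is realized in (anti-)de~Sitter space, with any constant $\chi$ of the stated kind.
\end{theorem}

With a cosmological constant, the field thus peels one b.w.\ at a time. Case (iii) gives $\phi_k=O(r^{1-n/2-k})$, which is the law for $R=0$ with $h=s$.

For 2-forms with $n>4$, case (i) gives the rates $r^{-3},r^{-2},r^{-1}$ for b.w.\ $+1,0,-1$, with $F_{1i}\sim-cr^2F_{0i}$. Case (ii) gives $r^{1-n},r^{2-n},r^{3-n}$, with $F_{1i}\sim cr^2F_{0i}$. These are cases (a) and (d) in section~4 of \cite{Ort}. The other cases listed there arise when some frame components of $\chi$ vanish. For the Weyl tensor with $n>4$ we obtain $\kappa=2$ and $\kappa=n-1$, as in \cite{OP}.

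For forms, the two exponents are also familiar from conformally compact Riemannian manifolds \cite{Mazzeo}. The role of the boost $r^B$ near a non-null infinity is discussed in \cite{KP}. The restriction to rectangular diagrams is an asymptotic counterpart of the obstruction, found in \cite{BMV}, to carrying a single flat-space mixed-symmetry gauge field over to anti-de~Sitter space.

\section{Behaviour of $p$-forms and other special fields}
\label{sec_p}

\subsection{Boundary conditions}

For $p$-forms, and for all representations with $h=s$, the initial hypothesis of Theorem~\ref{th_peel} reduces to boundary conditions of the traditional kind. By Hodge duality it is enough to consider $p\le\frac n2$.

\begin{proposition}\label{prop}
Assume \eqref{H}, \eqref{H0} and either (A) or (B), and let $\phi$ solve \eqref{field}.

(a) A $p$-form with $p<\frac n2$ peels if and only if, in some initial slab, $F_{0i_1\ldots i_{p-1}}=O(r^{-n/2})$ and $r^pF_{i_1\ldots i_p}\to0$.

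(b) A field with $h=s$ peels if and only if, in some initial slab, $\phi_{2s}=O(r^{1-n/2-2s})$.
\end{proposition}

This proves both laws \eqref{Ort} with the boundary conditions of \cite{Ort} imposed only at early times, and without the power-like ansatz. Part (b) includes the four-dimensional theorem for all spins. It extends that theorem to the conformal fields of \cite{Siegel} in all even dimensions.

\subsection{Examples}

The boost orders of the successive terms are as follows for some fields of interest.

\begin{center}
\begin{tabular}{lcl}
field strength & $(s,h)$ & $b_0,b_1,\ldots$ \\ \hline
Dirac & $(\frac12,\frac12)$ & $-\frac12,\ \frac12$ \\[2pt]
$p$-form, $p\ne\frac n2$ & $(1,0)$ & $-1,\ 1$ \\[2pt]
$\frac n2$-form & $(1,1)$ & $-1,\ 0,\ 1$ \\[2pt]
Rarita--Schwinger, $n>4$ & $(\frac32,\frac12)$ & $-\frac32,\ \frac12,\ \frac32$ \\[2pt]
Weyl tensor, $n>4$ & $(2,0)$ & $-2,\ 0,\ 2$ \\[2pt]
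columns of heights $\frac n2$ and $p<\frac n2$ & $(2,1)$ & $-2,\ 0,\ 1,\ 2$ \\[2pt]
two columns of height $\frac n2$ & $(2,2)$ & $-2,\ -1,\ 0,\ 1,\ 2$ \\[2pt]
spin-3 Weyl tensor, $n>4$ & $(3,0)$ & $-3,\ -1,\ 1,\ 3$
\end{tabular}
\end{center}

The curvature of the six-dimensional Curtright field has columns of heights 3 and 2. It therefore peels as N, II, I, G, which differs from the Weyl tensor in every dimension.

The flag contains more information than the boost order. For the Weyl tensor with $n>4$, the b.w.\ 0 part of $W_1$ is $P^2V_0$, a single traceless symmetric $d\times d$ matrix. This explains the restrictions on the type II term observed in \cite{GR}.

For spin 3 and $n>4$, $V_0$ consists of traceless symmetric tensors of rank three, so $W_2$ contains no $\so(d)$ scalar. The b.w.\ 0 component $\phi_{01\,01\,01}$ is therefore $O(r^{-n/2-2})$. By Theorem~\ref{th_sharp}(b), radiation prevents the b.w.\ $+1$ part from decaying faster than $r^{-n/2-1}$. So the decay rates are not ordered by b.w.

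\section{Conclusions}

The two peeling laws of Maxwell $p$-forms belong to a single law \eqref{peel}, valid for every spin, symmetry type and dimension $n\ge4$. The difference between four and higher dimensions is measured by the number $s-h$ of times that $P^2$ can act on a type N field. With a cosmological constant, the possibilities reduce to the three in Theorem~\ref{th_R}.

Some questions remain open. We have reduced the initial hypothesis to a short list of boundary conditions only for $p$-forms and for $h=s$. We have not extended to higher spin the finer subdivision of non-radiative cases given in \cite{Ort}. The exact solutions that establish optimality live on backgrounds of constant curvature. Finally, our estimates concern bounded intervals of retarded time, and the bounds on the metric are hypotheses.

\appendix
\numberwithin{equation}{section}

\section{Proof of Lemma~\ref{lem_alg}}
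\label{app_alg}

We use the following standard consequences of highest weight theory. The levels $V_0$ and $V_{2s}$ are irreducible under $\so(d)$. They are the joint kernels of the $K_i$ and of the $P_i$, respectively. The $P_i$ generate $V$ from $V_0$, and the $K_i$ generate $V$ from $V_{2s}$. In particular:
\begin{quote}
$(*)$ Any non-zero vector of $V_k$ can be raised to a non-zero vector of each higher level by a product of $P_i$'s.
\end{quote}

\paragraph{(i)} Invariance under $B$ and $\Sigma_{ik}$ is clear from \eqref{flag}. We have $W_{j+1}=W_j+\sum_iP_iW_j+P^2W_j$ for $j\ge0$. By \eqref{KP}, both $[K_i,P_l]$ and $[K_i,P^2]$ map $W_j$ into $W_{j+1}$. Since $K_iW_0=0$, invariance under $K_i$ follows by induction.

\paragraph{(ii)} The operator $P^2$ commutes with $\so(d)$, so $(P^2)^a$ is either injective or zero on $V_0$. In the second case it vanishes on all of $V$.

Suppose that $(P^2)^aV_0\ne0$. Then $a\le s$, which gives $a\le s-h$ when $n$ is odd. Let $n$ be even. By $(*)$, there is a non-zero equivariant map $\mathrm{Sym}^{2s-2a}\mathbb C^d\otimes V_0\to V_{2s}$. The highest weights of $V_{2s}$ and $V_0$ must therefore differ by a weight of $\mathrm{Sym}^{2s-2a}\mathbb C^d$. These highest weights are $(\lambda_2,\ldots,\lambda_{\nu-1},-\lambda_\nu)$ and $(\lambda_2,\ldots,\lambda_\nu)$. Hence $2h\le2s-2a$.

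It remains to show that $(P^2)^{s-h}V_0\ne0$. Let $v\in V_0$ be the product of the highest weight vectors of the factors in \eqref{cartan}. For a factor $\Lambda^p$ this vector is $\bl\wedge w$, with
\[
 w=\bigwedge_{a=1}^{p-1}\frac{\bm_{2a}+i\bm_{2a+1}}{\sqrt2} .
\]
For $z\in\mathbb R^d$ we have $e^{z\cdot P}\bl=\bl+z-\frac12|z|^2\bn$ and $e^{z\cdot P}\bm_i=\bm_i-z_i\bn$. The b.w.\ $+1$ part of $e^{z\cdot P}(\bl\wedge w)$ is thus $\bn\wedge(z\wedge\iota_zw-\frac12|z|^2w)$. Its coefficient along $\bn\wedge w$, for the standard Hermitian product, is
\be
 |\iota_zw|^2-\tfrac12|z|^2=-\tfrac12\sum_{i=2p}^{n-1}z_i^2 .
\ee
This has a constant sign, and it is not identically zero because $p<\frac n2$. For a spinor factor, some component of the b.w.\ $+\frac12$ part is a non-zero linear form $L(z)$. The product of these functionals is a functional $\vartheta$ with
\be
 G(z)\equiv\vartheta(e^{z\cdot P}v)=L(z)^{2h}\prod_{t=1}^{s-h}\Big(-\tfrac12\sum_{i\ge2p_t}z_i^2\Big) .
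\ee
The integral of $G\bar L^{2h}$ over the unit sphere is non-zero. Write $G=\sum_l|z|^{2s-l}H_l$, with $H_l$ harmonic and homogeneous of degree $l$. Since $\bar L^{2h}$ has degree $2h$, some $H_l$ with $l\le2h$ is non-zero. The Laplacian acts by
\[
 \pa_z^2(|z|^{2t}H_l)=2t(2t+2l+d-2)|z|^{2t-2}H_l .
\]
Therefore $\vartheta\big(e^{z\cdot P}(P^2)^{s-h}v\big)=(\pa_z^2)^{s-h}G\not\equiv0$.

\paragraph{(iii)} By (ii) and $(*)$, the levels present in $W_j$ are the numbers $2a+b\le2s$ with $a+b\le j$ and $a\le s-h$. The largest is $\min\{2j,\,j+s-h,\,2s\}$. It equals $2s$ exactly when $j\ge s+h$. In that case $W_j\supset V_{2s}$ by irreducibility, and then $W_j=V$ by (i). \qed

\section{Technical details for $R=0$}

\subsection{Two integration lemmas}

As in the classical treatments \cite{Sachs,NP}, we integrate along $\bl$ and along $\bn$. Below, $\cE$ denotes any first-order operator in $\theta$ and $\pa_A$ with $O(1)$ matrix coefficients.

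\begin{lemma}\label{lem_rad}
Let $\cK$ be a constant diagonalizable matrix with real eigenvalues $\kappa$, none equal to $-\mu$.

(i) If $(\theta+\cK)f=O(r^\mu)$, then $f=\sum_{\kappa<-\mu}r^{-\kappa}\chi_\kappa+O(r^\mu)$. Each $\chi_\kappa$ is smooth, independent of $r$, and lies in the $\kappa$-eigenspace.

(ii) Let $f$ be tempered and $(\theta+\cK)f=r^{-\epsilon}\cE f+O(r^\mu)$. Then either $f=O(r^\mu)$, or $f=r^{-\kappa}(\chi_\kappa+O(r^{-\epsilon'}))$ with $\kappa<-\mu$, $\chi_\kappa\not\equiv0$ and $\epsilon'>0$.
\end{lemma}

\begin{proof}
For (i), integrate $\theta(r^\kappa f)=O(r^{\mu+\kappa})$ in each eigenspace. Start from infinity if $\mu+\kappa<0$, and from a finite radius otherwise.

For (ii), let $f=O(r^\beta)$ with $\beta>\mu$. If $\beta-\epsilon\le\mu$, put $\beta'=\mu$. Otherwise choose $\beta'\in[\beta-\epsilon,\beta-\frac\epsilon2]$ such that $-\beta'$ is not an eigenvalue. Apply (i) with exponent $\beta'$. If some $\chi_\kappa\not\equiv0$, the smallest such $\kappa$ gives the second alternative. If not, $f=O(r^{\beta'})$ and we repeat. The process ends after finitely many steps.
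\end{proof}

\begin{lemma}\label{lem_tr}
Assume \eqref{H0}. If $\Delta f+Zf=O(r^\mu)$ with $Z=O(1)$, and $f=O(r^\mu)$ on $u=0$, then $f=O(r^\mu)$.
\end{lemma}

\begin{proof}
In the coordinates $(\log r,x^A)$, the coefficients of $\Delta$ and all their derivatives are bounded, and $X^A\pa_A\to-\pa_u$. Start an integral curve of $\Delta$ at large $r$, over a compact set of rays. It reaches $u=0$ within a bounded parameter time, stays over a compact set, and changes $\log r$ by a bounded amount. Gronwall's inequality gives $|f|\le Cr^\mu$.

The derivatives of $f$ up to any fixed order satisfy a system of the same form. Their values on $u=0$ are bounded by a multiple of $r^\mu$, since the equation determines the transverse derivatives. So the same argument applies to them.
\end{proof}

\subsection{Proof of Theorem~\ref{th_peel} in case (A)}

By \eqref{H}, \eqref{H0} and \eqref{nabla},
\be
 \nabla_1=\cD_1+L_{i1}P_i , \qquad \nabla_j=\frac1r(P_j+\cD_j)+\sigma_{ij}P_i .
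\ee
Here $\cD_1-\Delta$ and $\cD_j-r\delta_j$ are combinations of $B$, $\Sigma_{ik}$ and $K_i$ with $O(1)$ coefficients. So the $\cD$'s preserve $O$-estimates and do not raise the level. By Lemma~\ref{lem_alg}(i) they also preserve each $W_j$. Equations \eqref{E01} become
\begin{align}
 (s-B)\theta\phi-K_jP_j\phi&=K_j\cD_j\phi+r\sigma_{ij}K_jP_i\phi , \label{rad}\\
 (s+B)\cD_1\phi&=\frac1r\Big[P^2+P_j\cD_j-(s+B)\,rL_{i1}P_i\Big]\phi+\sigma_{ij}P_jP_i\phi . \label{evo}
\end{align}
The square bracket moves one step up the flag. The last term of \eqref{evo} moves two steps up, but carries the factor $\sigma_{ij}=O(r^{-2})$. On $V_0$ we have $K_jP_j=-ds$ by \eqref{KP}, so the level~0 part of \eqref{rad} is
\be
 2s\Big(\theta+\frac d2\Big)\phi_0=\cE(\phi-\phi_0)+r\sigma_{ij}K_jP_i\phi_0 . \label{rad0}
\ee

Let $[\phi]_j$ be the class of $\phi$ in $V/W_j$, and put $e_j=\max\{\alpha,-\frac d2-j\}$. Choosing complements in the flag shows that \eqref{peel} is equivalent to
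\be
 [\phi]_{j-1}=O(r^{e_j}) \qquad\text{for all } j\ge0 . \label{goal}
\ee
For $j\ge0$, the operator $s+B$ is invertible on $V/W_j$. Hence \eqref{evo} gives a transport equation for $[\phi]_j$, to which Lemma~\ref{lem_tr} applies.

We first prove \eqref{goal} for $j=0$. Since $\phi$ is tempered, $\phi=O(r^\mu)$ for some $\mu>e_0$ with $\mu+\frac d2\notin\mathbb Z$. The right-hand side of \eqref{evo} is then $O(r^{\mu-1})$. Using the data on $u=0$, we get $[\phi]_0=O(r^{\mu'})$ with $\mu'=\max\{\mu-1,e_1\}$. Note that $\mu'\neq-\frac d2$, because $\alpha\ne-\frac d2$. Now \eqref{rad0} and Lemma~\ref{lem_rad}(i) bound $\phi_0$, and give $\phi=O(r^{\max\{\mu-1,e_0\}})$. After finitely many repetitions, $\phi=O(r^{e_0})$.

Next suppose that \eqref{goal} holds up to some $j\geq0$. Modulo $W_j$, the bracket in \eqref{evo} involves only $[\phi]_{j-1}$, and the last term involves only $[\phi]_{j-2}$. Therefore
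\be
 \cD_1[\phi]_j=O(r^{e_j-1})+O(r^{e_{j-1}-2})=O(r^{e_{j+1}}) .
\ee
Lemma~\ref{lem_tr} gives \eqref{goal} for $j+1$, which completes the induction.

Finally, if $\alpha<-\frac d2$, the right-hand side of \eqref{rad0} is $O(r^{e_1})$ with $e_1<-\frac d2$. Hence $\phi_0=r^{-d/2}\phi^{(0)}+O(r^{e_1})$, with $\phi^{(0)}$ independent of $r$. \qed

\subsection{Proof of Theorem~\ref{th_peel} in case (B)}
\label{app_energy}

It suffices to show that $\phi$ is tempered for $0\le u<T'$, for each $T'<T$. We use a weighted energy estimate with commuting vector fields, a standard method at null infinity (see, e.g., \cite{HV}). The point to check is that the exponent of $r$ does not depend on the number of derivatives.

Give $V$ a Hermitian product for which the boosts relative to the timelike vector $\bl-\bn$ are Hermitian and the rotations are anti-Hermitian. Then $B$ and $P_j-K_j$ are Hermitian, and $s\pm B\ge0$. Subtract the second equation in \eqref{E01} from $r$ times the first, and put $\psi=r^{B/2}\phi$. Conjugation by $r^{B/2}$ multiplies $P_j$ by $r^{1/2}$ and $K_j$ by $r^{-1/2}$. Using \eqref{H} and \eqref{H0}, we obtain
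\be
 \cA\psi=Z\psi , \qquad \cA=(s-B)\theta-(s+B)\Delta+r^{-1/2}(P_j-K_j)\,r\delta_j , \qquad Z=O(1) . \label{sym}
\ee
Write $\cA=\cA^\mu\pa_\mu$ in the coordinates $(\log r,x^A)$. For a function $w$, put $\cA[w]=\cA^\mu\pa_\mu w$, which is a Hermitian matrix. If the frame is defined only on patches, we differentiate with a fixed $r$-independent $\so(d)$ connection. This changes $Z$ by $O(1)$.

Let the fields $Y$ consist of $\theta$, $\pa_u$ and finitely many vector fields spanning the tangent spaces of $S$. Let $\zeta(u)$ vanish near $u=0$ and equal 1 for $u\ge u_0/2$. For an integer $q$ and a constant $\eta>0$, let $\Psi$ be the collection of all $\eta^{|I|}Y^I(\zeta\psi)$ with $|I|\le q$. The $Y$'s commute with $(s-B)\theta$. So \eqref{sym} gives
\be
 \cA\Psi=Z\Psi+(s+B)Z_1\Psi+r^{-1/2}Z_2\Psi+Z_3\Psi+O(r^{\mu_0}) .
\ee
The bounded matrices $Z_1$ and $Z_2$ come from the commutators with the last two terms of $\cA$. The matrix $Z_3$ comes from derivatives of $Z$. It involves only derivatives of $\zeta\psi$ of lower order, so $\|Z_3\|\le1$ if $\eta$ is small enough, depending on $q$. The last term comes from $\zeta'$ and is supported in the initial slab, so $\mu_0$ is independent of $q$.

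Work over $0\le u\le T''$, where $T'<T''<T$. Define $J^\mu=\langle\Psi,\cA^\mu\Psi\rangle$, and use the measure $r^{-1}\dd r\,\dd u\,\dd S$, for a fixed volume element on $S$. By the Cauchy--Schwarz inequality, for $r$ larger than some $r_q$,
\be
 \mathrm{div}\,J\le C_0|\Psi|^2+C_q\langle\Psi,(s+B)\Psi\rangle+C_qr^{2\mu_0} ,
\ee
where $C_0$ is independent of $q$.

Let $w=\gamma\log r+\gamma'u$. Then
\[
 \cA[w]=2s\gamma+\big(-\gamma'X^u-\gamma-\gamma U/r\big)(s+B)+O(r^{-1/2}) .
\]
Fix $\gamma>2\mu_0$ with $2s\gamma\ge C_0+2$. This choice does not depend on $q$. Since $X^u\to-1$, we can choose $\gamma'$ and then increase $r_q$ so that $\cA[w]\ge C_0+1+C_q(s+B)$. It follows that
\be
 \mathrm{div}(e^{-w}J)\le e^{-w}\big(-|\Psi|^2+C_qr^{2\mu_0}\big) . \label{div}
\ee

For $\tau=u-r^{-1/2}$ we have
\[
 \cA[\tau]=sr^{-1/2}+(1+o(1))(s+B)+O(r^{-1/2})(P_j-K_j) .
\]
The matrices $P_j-K_j$ have no block from $V_0$ to $V_0$. The last term is therefore bounded, as a quadratic form, by $\frac12(s+B)+Cr^{-1}$. Hence $\cA[\tau]>0$ for large $r$.

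Increase $r_q$ so that this holds and $T'+r_q^{-1/2}\le T''$. Integrate \eqref{div} over the compact region $r\ge r_q$, $u\ge0$, $\tau\le T'$, $w\le w_0$. The outward fluxes through $\tau=T'$ and $w=w_0$ are non-negative. The flux through $u=0$ vanishes, and the flux through $r=r_q$ is bounded independently of $w_0$. Letting $w_0\to\infty$ shows that $r^{-\gamma}|\Psi|^2$ is integrable over $u\le T'$, $r\ge r_q$.

This holds for every $q$ with the same $\gamma$. Sobolev's inequality on unit intervals of $\log r$ now gives $\zeta\psi=O(r^{\gamma/2})$. So $\phi$ is tempered, and case (A) applies. \qed

\subsection{Proof of Theorem~\ref{th_sharp}}

\paragraph{(a)} The upper bound is immediate from \eqref{peel}. For the converse, consider the metric and frame
\be
\begin{gathered}
 \dd s^2=-2\dd u\,\dd r-2cr^2\dd u^2+r^2\dd x^i\dd x^i , \\
 \bl=\pa_r , \qquad \bn=-\pa_u+cr^2\pa_r , \qquad \bm_i=r^{-1}\pa_i .
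\end{gathered} \label{model}
\ee
This is flat for $c=0$ and (anti-)de~Sitter otherwise. One finds
\be
 \nabla_1=-\pa_u+cr^2\pa_r+2crB , \qquad \nabla_j=r^{-1}(\pa_j+P_j)+crK_j . \label{modelnabla}
\ee
Take $c=0$. For a smooth, compactly supported $f:\mathbb R^d\to V_0$, define
\be
 \phi(u,r,x)=\int e^{i(u+r|z|^2/2)}\,e^{z\cdot P}f(x+z)\,\dd^dz . \label{wave}
\ee
After an integration by parts, $\nabla_a$ acts on the integrand as multiplication by $-ik_a$, where $k=e^{z\cdot P}\bl$. For $v\in V_0$ we have $(\Sigma_a{}^b\ell_b+s\ell_a)v=0$, because $(B+s)v=0=K_iv$. By Lorentz covariance, $(\Sigma_a{}^bk_b+sk_a)e^{z\cdot P}v=0$. So \eqref{wave} solves \eqref{field}.

The stationary phase formula for a quadratic phase \cite[Lemma~7.7.3]{Hor} gives the termwise differentiable expansion
\be
 \phi\sim e^{iu}\Big(\frac{2\pi i}r\Big)^{d/2}\sum_{j\ge0}\frac1{j!}\Big(\frac i{2r}\Big)^j\big(P^2+2P_l\pa_l+\pa_l\pa_l\big)^jf(x) .
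\ee
The $j$-th coefficient lies in $W_j$, so $\phi$ peels. Choose $f=(y\cdot x)^bv$ near $x=0$, with $y\in\mathbb R^d$, $v\in V_0$ and $b\le j$. Modulo $W_{j-1}$, the $j$-th coefficient at $x=0$ is a non-zero multiple of $(P^2)^{j-b}(y\cdot P)^bv$. By polarization, these vectors span $W_j/W_{j-1}$. So $\vartheta$ is non-zero on one of them, and it annihilates all the earlier coefficients.

\paragraph{(b)} Since $W_j$ contains no level above $2j$, a peeling field has $\phi_k=O(r^{-d/2-\lceil k/2\rceil})$. Put $\chi_a=r^{d/2+a}\phi_{2a}=O(1)$. The level $2a$ part of \eqref{evo} then gives
\be
\begin{gathered}
 P^2\chi_{a-1}=2a\,\cT_a\chi_a+O(r^{-1}) , \\
 \cT_a=\Delta-\Big(\frac d2+a\Big)\frac Ur-(2a-s)L_{11}+\tfrac12M^l_{k1}\Sigma_{kl} .
\end{gathered}
\ee
The operators $\cT_a$ have $O(1)$ coefficients and commute with $P^2$. Iterating,
\be
 (P^2)^a\phi^{(0)}=2^aa!\,\cT_1\cdots\cT_a\chi_a+O(r^{-1}) . \label{tower}
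\ee
Suppose $\chi_a\to0$ along the rays of an open set. Since $\chi_a=O(1)$, the Arzel\`a--Ascoli theorem, applied to its translates in $\log r$, shows that all its $\theta$ and $\pa_A$ derivatives tend to zero there too. Thus $(P^2)^a\phi^{(0)}=0$, and $\phi^{(0)}=0$ by Lemma~\ref{lem_alg}(ii). \qed

For $p$-forms, $P^2(\bl\wedge w)=(2p-n)\,\bn\wedge w$. In that case \eqref{tower} reproduces the relation between $F_{1\ldots}$ and $F_{0\ldots}$ given in section~5.1 of \cite{Ort}.

\subsection{Proof of Proposition~\ref{prop}}

Necessity is immediate. For sufficiency, it is enough by Theorem~\ref{th_peel} to prove peeling in an initial slab, where $\phi$ is tempered. For $k<2s$, the level $k$ part of \eqref{rad} has the form
\be
 (\theta+\cK)\phi_k=r^{-1}\cE\phi_k+\cE(\phi_{k+1}+\phi_{k+2}) , \qquad \cK=-\frac{K_jP_j}{2s-k} . \label{radk}
\ee

\paragraph{(a)} On $V_1$, a direct computation gives $\cK=p$ on the components $F_{i_1\ldots i_p}$ and $\cK=n-p$ on the components $F_{01\ldots}$. Apply Lemma~\ref{lem_rad}(ii) to $\phi_1$ with $\mu=-\frac n2$. The only eigenvalue below $\frac n2$ is $p$, and the corresponding term is excluded by hypothesis. So $\phi_1=O(r^{-n/2})$. On $V_0$ we have $\cK=\frac d2$, and the same lemma gives $\phi_0=O(r^{-d/2})$. Since $W_1=V$, the field peels.

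\paragraph{(b)} Here $P^2=0$, so $W_j=V_0\oplus\cdots\oplus V_j$. We claim that $\cK=\frac d2+k$ on $V_k$. For $s=\frac12$ only $k=0$ is needed, and this case is \eqref{rad0}.

Otherwise $n$ is even. The branching rule recalled in appendix~\ref{app_R}, applied twice, shows that $V$ consists of the $2s+1$ modules $(s,\ldots,s,t)$ of $\so(d)$, with $-s\le t\le s$. There are $2s+1$ non-zero levels, so each level is one of these modules. Since $V_{k+1}$ is a quotient of $\mathbb C^d\otimes V_k$, the label $t$ changes by one unit from level to level. It starts from $\pm s$, so $t=\pm b$ with $b=k-s$.

The Casimir operator is
\[
 C=-\tfrac12\Sigma_{ab}\Sigma^{ab}=B^2+dB-2K_jP_j+C' ,
\]
where the $\so(d)$ Casimir $C'$ equals a constant plus $t^2$. Comparing levels $k$ and $0$ gives $-2K_jP_j=(s-b)(2s+2b+d)$, which proves the claim.

Now use \eqref{radk} for $k=2s-1,\ldots,0$ in turn. At each step the source is $O(r^{-d/2-k-1})$, and Lemma~\ref{lem_rad}(ii) gives $\phi_k=O(r^{-d/2-k})$. \qed

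\section{Technical details for $R\ne0$}
\label{app_R}

We prove Theorem~\ref{th_R}. Put $\psi=r^B\phi$, $\tilde\nabla_a=r^B\nabla_ar^{-B}$ and $Q_a=\Sigma_{ab}e^b$. From \eqref{H}, \eqref{HR} and \eqref{nabla}, up to terms $r^{-\epsilon}\cE$,
\be
 r\tilde\nabla_0=\theta-B , \qquad r^{-1}\tilde\nabla_1=c(\theta+B) , \qquad \tilde\nabla_j=P_j+cK_j .
\ee
The three right-hand sides are the components of $e_a\theta+Q_a$. Equation \eqref{field} keeps its form under a boost, so
\be
 (\Sigma_a{}^b+s\delta_a^b)(e_b\theta+Q_b)\psi=r^{-\epsilon}\cE_a\psi . \label{indicial}
\ee

We express this through Casimir operators, a device that goes back to \cite{Fegan}. Let $C''$ be the Casimir operator of the stabilizer of $\boldsymbol e$. The commutation relations give
\[
 C-C''=-\frac{Q^bQ_b}{2c} , \qquad [C'',Q_a]=2\Sigma_a{}^bQ_b-(n-2)Q_a \quad (a\perp\boldsymbol e) .
\]
The parts of \eqref{indicial} along and orthogonal to $\boldsymbol e$ are therefore
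\begin{align}
 (s\theta+C-C'')\psi&=r^{-\epsilon}\cE\psi , \label{normal}\\
 \big((2\theta+2s+n-2)Q_a+[C'',Q_a]\big)\psi&=r^{-\epsilon}\cE_a\psi \qquad (a\perp\boldsymbol e) . \label{tang}
\end{align}
Apply Lemma~\ref{lem_rad}(ii) to \eqref{normal}, with arbitrarily negative $\mu$. Either $\psi$ decays faster than every power, or $\psi=r^{-\kappa}(\chi+O(r^{-\epsilon'}))$ with $\chi\not\equiv0$, which is \eqref{peelR}. In the second case, $\chi$ is annihilated by the left-hand sides of \eqref{normal} and \eqref{tang}, with $\theta$ replaced by $-\kappa$. The solutions of these algebraic equations form an $\so(n-1)$-submodule of $V$.

We use the following facts from \cite{GT}. The pieces $\mu$ of $V$ occur once each. Their entries vary in unit steps over the ranges
\begin{align*}
 n=2\nu:&\qquad \lambda_i\ge\mu_i\ge|\lambda_{i+1}| \quad (i<\nu) , \\
 n=2\nu+1:&\qquad \lambda_i\ge\mu_i\ge\lambda_{i+1} \quad (i<\nu) , \qquad \lambda_\nu\ge\mu_\nu\ge-\lambda_\nu .
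\end{align*}
The family $Q_a$ has a non-zero block from the piece $\mu$ to the piece $\mu'$ in exactly two situations. Either $\mu'$ differs from $\mu$ by $\pm1$ in one entry, or $\mu'=\mu$ with $n$ even and $\lambda_\nu\ne0$. We call these the \emph{allowed steps} from $\mu$. The Casimir values are
\[
 C=\sum_i\lambda_i(\lambda_i+n-2i) , \qquad C''_\mu=\sum_i\mu_i(\mu_i+n-1-2i) .
\]

The piece $\mu$ therefore solves the algebraic form of \eqref{tang} if and only if $2\kappa=2s+n-2+C''_{\mu'}-C''_\mu$ for every allowed step. Explicitly,
\be
 \kappa=\begin{cases} s+n-1+\mu_i-i & \text{if $\mu_i$ can be raised,}\\ s-\mu_i+i & \text{if $\mu_i$ can be lowered,}\\ s+\frac n2-1 & \text{if $n$ is even and $\lambda_\nu\ne0$.}\end{cases} \label{steps}
\ee
Since $\mu_i-i$ is strictly decreasing, two raising steps give different values, and so do two lowering steps. Raising $\mu_i$ and lowering $\mu_j$ give the same value only if $\mu_i+\mu_j=i+j+1-n$. This forces $n$ odd, $i=j=\nu$ and $\mu_\nu=0$. When the third line applies, all $\mu_i$ are positive and $i<\frac n2$. Its value then lies strictly below the raising values and strictly above the lowering values. Note also that each range containing more than one value supplies an allowed step.

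If $n$ is even and $\lambda_\nu\ne0$, all the ranges must thus be single points. This means $\lambda_1=\cdots=|\lambda_\nu|$, and gives case (iii).

Otherwise at least one range is non-trivial, because $\lambda\ne0$, and hence exactly one is. If it is the $p$-th, then $\lambda=(s^p)$ with $p<\frac n2$. The entry $\mu_p$ must be an endpoint of its range, or else $n=2p+1$ and $\mu_p=0$. By \eqref{steps}, $\mu_p=\pm s$ gives $\kappa=p$, and $\mu_p=0$ gives $\kappa=n-p+s-1$. These are cases (i) and (ii).

Conversely, in these three cases \eqref{steps} holds for every allowed step. Moreover $C-C''_\mu$ equals $sp$, $s(n-p+s-1)$ and $s(\frac n2+s-1)$, respectively, which is $s\kappa$ as \eqref{normal} requires. On the background \eqref{model}, equation \eqref{modelnabla} shows that the right-hand side of \eqref{indicial} vanishes for fields depending only on $r$. So $\phi=r^{-\kappa-B}\chi$ is an exact solution for every constant $\chi$ of the stated kind. \qed

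\begin{thebibliography}{99}

\bibitem{Sachs} R.~K. Sachs, Proc. R. Soc. Lond. A {\bf 264} (1961) 309.

\bibitem{NP} E.~T. Newman and R. Penrose, J. Math. Phys. {\bf 3} (1962) 566.

\bibitem{Penrose} R. Penrose, Proc. R. Soc. Lond. A {\bf 284} (1965) 159.

\bibitem{ABJ} L. Andersson, T. B\"ackdahl and J. Joudioux, \emph{Hertz potentials and asymptotic properties of massless fields}, arXiv:1303.4377.

\bibitem{GR} M. Godazgar and H.~S. Reall, \emph{Peeling of the Weyl tensor and gravitational radiation in higher dimensions}, arXiv:1201.4373.

\bibitem{OP} M. Ortaggio and A. Pravdov\'a, \emph{Asymptotic behaviour of the Weyl tensor in higher dimensions}, arXiv:1403.7559.

\bibitem{Amar} S. Amar, \emph{A peeling theorem for the Weyl tensor in higher dimensions}, arXiv:2111.08638.

\bibitem{Ort} M. Ortaggio, \emph{Asymptotic behaviour of Maxwell fields in higher dimensions}, arXiv:1406.3186.

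\bibitem{Batista} C. Batista, \emph{Conformally invariant spinorial equations in six dimensions}, arXiv:1506.01438.

\bibitem{CFH} A. Campoleoni, D. Francia and C. Heissenberg, \emph{On asymptotic symmetries in higher dimensions for any spin}, arXiv:2011.04420.

\bibitem{BCPR} X. Bekaert, A. Campoleoni, S. Pekar and S.~I. Aadharsh Raj, \emph{Flat from AdS: in any even dimension and for any spin}, arXiv:2606.03955.

\bibitem{Manzoni} F. Manzoni, \emph{The asymptotic charges of Curtright dual graviton and Curtright extensions of BMS algebra}, arXiv:2602.20037.

\bibitem{OPP} M. Ortaggio, V. Pravda and A. Pravdov\'a, \emph{Algebraic classification of higher dimensional spacetimes based on null alignment}, arXiv:1211.7289.

\bibitem{SZ} W. Siegel and B. Zwiebach, Nucl. Phys. B {\bf 282} (1987) 125.

\bibitem{Siegel} W. Siegel, \emph{All free conformal representations in all dimensions}, Int. J. Mod. Phys. A {\bf 4} (1989) 2015.

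\bibitem{SW} E.~M. Stein and G. Weiss, Amer. J. Math. {\bf 90} (1968) 163.

\bibitem{Mazzeo} R. Mazzeo, \emph{The Hodge cohomology of a conformally compact metric}, J. Differential Geom. {\bf 28} (1988) 309.

\bibitem{KP} P. Krtou\v s and J. Podolsk\'y, \emph{Asymptotic structure of radiation in higher dimensions}, arXiv:gr-qc/0602007.

\bibitem{BMV} L. Brink, R.~R. Metsaev and M.~A. Vasiliev, Nucl. Phys. B {\bf 586} (2000) 183.

\bibitem{HV} P. Hintz and A. Vasy, \emph{Stability of Minkowski space and polyhomogeneity of the metric}, Ann. PDE {\bf 6} (2020) 2.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Fegan} H.~D. Fegan, Quart. J. Math. Oxford {\bf 27} (1976) 371.

\bibitem{GT} I.~M. Gelfand and M.~L. Tsetlin, \emph{Finite-dimensional representations of groups of orthogonal matrices}, Dokl. Akad. Nauk SSSR {\bf 71} (1950) 1017.

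\end{thebibliography}

\end{document}
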